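\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Self-similar shrinking of supports by scaling and comparison for a
porous medium equation with weighted strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iagar, Lauren\c{c}ot and S\'anchez on the
equation
$$
\partial_t u=\Delta u^m-|x|^{\sigma}u^q, \qquad (t,x)\in(0,\infty)\times\real^N,
$$
with $m>1$, $q\in(0,1)$ and $\sigma>2(1-q)/(m-1)$: there is exactly one compactly
supported \emph{forward self-similar solution} which is positive at the origin,
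and it describes the \emph{large time behavior} of all bounded non-negative
solutions whose initial condition is bounded away from zero near the origin. This
solution is obtained as the increasing limit of the solutions with constant
initial conditions, and its uniqueness follows by comparison with its own time
translates. No shooting, local expansion or phase space analysis is needed. The
underlying \emph{well-posedness} and \emph{instantaneous shrinking of supports}
are proved as well.
\end{abstract}

\section{Introduction and main results}

This paper deals with non-negative solutions to the absorption-diffusion equation
\begin{equation}\label{eq1}
\mathcal{L}u:=\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0, \qquad
(t,x)\in(0,\infty)\times\real^N,
\end{equation}
where $N\ge1$ and
\begin{equation}\label{range}
m>1, \qquad 0<q<1, \qquad \sigma>\frac{2(1-q)}{m-1}.
\end{equation}
In this range the absorption makes supports compact at once, but it is too weak
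near $x=0$ to wipe out a solution which is initially positive there. Iagar,
Lauren\c{c}ot and S\'anchez \cite{ILS24} proved that such a solution concentrates
at the origin in a self-similar way. Our aim is to derive their result from little
more than the comparison principle and the scaling invariance of Eq.~\eqref{eq1}.

For $\sigma=0$ and $q\in(0,1)$, bounded solutions vanish in finite time, and their
supports shrink instantaneously if the initial condition decays at infinity
\cite{Ka74,EK79,Abd98}. Extinction persists for $0<\sigma<2(1-q)/(m-1)$, see
\cite{Belaud01,IL23}. In the range~\eqref{range}, the self-similar solution is
found in \cite[Section~4]{ILS24} by shooting. Its uniqueness is obtained there by
a sliding argument which requires an expansion of the profiles up to order
$\sigma+2$ at the origin, as well as their exact behavior at the interface. The
latter comes from two three-dimensional dynamical systems, and the three cases
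$m+q<2$, $m+q=2$ and $m+q>2$ are treated separately. We know of no other proof.

Larger absorption exponents have been considered since. For $q>m$, Iagar and
Munteanu \cite{IM26a} show that a self-similar solution, previously constructed
from the profile equation, lies above all bounded solutions. For $q=m$ and large
$\sigma$, Iagar and Lauren\c{c}ot \cite{IL26} find a solution with the same
property by variational methods. For $1<q<m$, the profiles are classified in
\cite{IM26b} by means of a dynamical system, one of the uniqueness results being
proved at the level of the parabolic equation. Here we proceed in the order
opposite to that of \cite{IM26a}: a bound independent of the initial condition
comes first, and the self-similar solution is deduced from it.

\medskip

\noindent\textbf{Main results.} We supplement Eq.~\eqref{eq1} with
\begin{equation}\label{ic}
u(0)=u_0\in L^\infty_+(\real^N):=\{z\in L^\infty(\real^N):\ z\ge0\ \text{a.e.}\}.
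\end{equation}
The three theorems below contain \cite[Theorems~1.1--1.3]{ILS24}, and no result of
that paper is used in their proofs. The first one holds for every $\sigma>0$; see
Definition~\ref{def.sol} for the notion of solution.

\begin{theorem}[Well-posedness and instantaneous shrinking]\label{th.wp}
Let $m>1$, $q\in(0,1)$ and $\sigma>0$. The problem~\eqref{eq1}, \eqref{ic} has a
unique non-negative weak solution $u$, and $\|u(t)\|_\infty\le\|u_0\|_\infty$ for
$t\ge0$. Ordered initial conditions give ordered solutions. For each $\tau>0$
there is $R(\tau)>0$, depending also on $\|u_0\|_\infty$, such that
$$
\operatorname{supp}u(t)\subseteq B(0,R(\tau)), \qquad t\ge\tau.
$$
\end{theorem}

Assume now~\eqref{range}. The self-similar solutions we are interested in have the
form
\begin{equation}\label{SSS}
U(t,x)=t^{-\alpha}f(|x|t^{\beta}),
\end{equation}
with
\begin{equation}\label{SSexp}
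\alpha:=\frac{\sigma+2}{\sigma(m-1)-2(1-q)}>0, \qquad
\beta:=\frac{m-q}{\sigma(m-1)-2(1-q)}>0,
\end{equation}
and their profile solves, for some $a>0$,
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^\sigma f^q=0, \qquad
f(0)=a, \quad f'(0)=0.
\end{equation}
The central result is the following.

\begin{theorem}[Existence and uniqueness of the self-similar solution]\label{th.SS}
Assume~\eqref{range}. There is a unique non-negative and compactly supported
solution $U$ to Eq.~\eqref{eq1} of the form~\eqref{SSS} whose profile $f$
solves~\eqref{ODE} for some $a>0$. More precisely:
\begin{itemize}
\item[(a)] there is $\xi_0\in(0,\infty)$ such that $f$ is positive and
solves~\eqref{ODE} on $[0,\xi_0)$, $f=0$ on $[\xi_0,\infty)$, and
$f^m\in C^1([0,\infty))\cap C^2([0,\xi_0))$;
\item[(b)] every solution $u$ to~\eqref{eq1}, \eqref{ic} satisfies $u(t)\le U(t)$
for all $t>0$;
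\item[(c)] if $g\in L^\infty_+(\real^N)$ is bounded away from zero near the origin
and $V(t,x)=t^{-\alpha}g(xt^\beta)$ solves Eq.~\eqref{eq1} in the sense of
distributions, then $V=U$.
\end{itemize}
\end{theorem}

The solution $U$ attracts all solutions which start out positive near the origin.
In particular, none of these vanishes in finite time.

\begin{theorem}[Large time behavior]\label{th.asympt}
Assume~\eqref{range} and let $u$ solve~\eqref{eq1}, \eqref{ic}, where
$u_0\ge\delta$ a.e.\ in $B(0,r)$ for some $\delta>0$ and $r>0$. Then
$$
t^\alpha\|u(t)-U(t)\|_\infty=O\big(t^{-1/m}\big) \qquad \text{as } t\to\infty.
$$
\end{theorem}

The bound~(b), the larger uniqueness class in~(c) and the rate $t^{-1/m}$ are not
stated in \cite{ILS24}; they come out of the proof at no extra cost. On the other
hand, we do not recover the finer information on $f$, such as its expansions at
$0$ and $\xi_0$, which is obtained along the way in \cite{ILS24}. It is not part of
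the theorems and is no longer needed to prove them.

The idea is that $U$ is the solution with initial condition $+\infty$, so that it
is self-similar by construction. The point is to show that it is finite. Thanks to
the shrinking of supports, the solution starting from the constant $1$ is reduced
by a fixed factor after some time. By scaling, higher levels are reduced by the
same factor in times which form a convergent geometric series
(Lemma~\ref{lem.univ}). The restriction on $\sigma$ enters only through the
positivity of $\alpha$ and $\beta$.

Several ingredients are borrowed. Sending the initial condition to infinity is the
classical way to produce the \emph{friendly giant} of the porous medium equation
in a bounded domain \cite{AP81,DK88,Va07} and very singular solutions \cite{KP85};
see also \cite{Kwak98,IM26a} for self-similar solutions built as monotone limits.
Summing a geometric series of times is a familiar device in the proof of smoothing
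effects. Trapping a solution between two time translates of $U$ is the argument of
\cite[Section~5]{ILS24}; we observe that it also yields uniqueness. Finally,
Section~\ref{sec.wp} follows the duality method of \cite{ACP82,BCP84}, and
Section~\ref{sec.shr} is a variant of the barrier method of \cite{EK79,ILS24}.
These two sections make the paper self-contained, while the new argument is in
Section~\ref{sec.SS}.

\section{Well-posedness}\label{sec.wp}

In this section and the next one, $m>1$, $q\in(0,1)$ and $\sigma>0$.

\begin{definition}\label{def.sol}
A function $u\in L^\infty_+((0,\infty)\times\real^N)$ is a subsolution with
initial condition $u_0\in L^\infty_+(\real^N)$ if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\real^N}\big(u\,\partial_t\zeta+u^m\Delta\zeta
-|x|^\sigma u^q\zeta\big)\,dxdt+\int_{\real^N}u_0\,\zeta(0)\,dx\ge0
\end{equation}
for all non-negative $\zeta\in C_c^\infty([0,\infty)\times\real^N)$. It is a
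supersolution if the reverse inequality holds, and a solution if equality holds. A
weak solution is a solution such that $u^m\in L^2((0,T),H^1_{\rm loc}(\real^N))$
for all $T>0$.
\end{definition}

After an integration by parts, these weak solutions are those of \cite{ILS24}. As
usual, we identify a solution with its representative which is weakly-$*$
continuous from $[0,\infty)$ to $L^\infty(\real^N)$. Then $u(s+\cdot)$ is a
solution with initial condition $u(s)$ for every $s\ge0$, and inequalities between
solutions, or between a solution and a continuous function, hold a.e.\ in
$\real^N$ at every time.

\begin{lemma}[Comparison principle]\label{lem.cp}
If $u$ is a subsolution and $v$ is a supersolution with initial conditions
$u_0\le v_0$, then $u\le v$.
\end{lemma}

\begin{proof}
Let $z:=u-v$, $T>0$, $Q:=(0,T)\times\real^N$ and $0\le\theta\in C_c^\infty(Q)$. We
have to show that $\int_Qz\theta\le0$. Write
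$$
u^m-v^m=Az, \qquad |x|^\sigma(u^q-v^q)=cz,
$$
with $A=c=0$ where $z=0$. Then $0\le A\le L$ for some constant $L$, $c\ge0$, and
$|cz|\le C|x|^\sigma$. The weight $\varrho(x):=\exp(-\sqrt{1+|x|^2})$ satisfies
$|\nabla\varrho|\le\varrho$ and $\Delta\varrho\le\varrho$. Given
$\varepsilon,\eta\in(0,1)$, choose by density non-negative functions
$c_\varepsilon,b_\eta\in C_c^\infty(Q)$ with $b_\eta\le L$ and
$$
\int_Q|c-c_\varepsilon|\,|z|\,\varrho\le\varepsilon, \qquad
\int_Q|A-b_\eta|^2\varrho\le\eta^2.
$$
Set $A_\eta:=b_\eta+\eta$ and let $\zeta$ be the smooth bounded solution to the
linear, uniformly parabolic backward problem
\begin{equation}\label{dual}
\partial_t\zeta+A_\eta\Delta\zeta-c_\varepsilon\zeta=-\theta \quad\text{in } Q,
\qquad \zeta(T)=0,
\end{equation}
see \cite[Chapter~IV, Theorem~5.1]{LSU}. Since
$\partial_t\zeta+\eta\Delta\zeta\in C_c^\infty(Q)$, Duhamel's formula shows that
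$\zeta$ and its derivatives have Gaussian decay in $x$. The maximum principle,
with a multiple of $e^{(L+2)(T-t)}\varrho$ as upper barrier, gives
$0\le\zeta\le C_0\varrho$ with $C_0$ independent of $\varepsilon$ and $\eta$.

Next, multiply~\eqref{dual} by $\dv(\varrho^{-1}\nabla\zeta)$ and integrate over
$\real^N$. Since $c_\varepsilon\ge0$ and $A_\eta\le L+1$, Young's inequality shows
that $E:=\int\varrho^{-1}|\nabla\zeta|^2\,dx$ satisfies
$$
-E'+\int_{\real^N}\varrho^{-1}A_\eta|\Delta\zeta|^2\,dx\le(L+2)E
+\int_{\real^N}\varrho^{-1}|\zeta\nabla c_\varepsilon-\nabla\theta|^2\,dx.
$$
As $E(T)=0$, we get $\int_Q\varrho^{-1}A_\eta|\Delta\zeta|^2\le C_\varepsilon$,
with $C_\varepsilon$ independent of $\eta$.

Owing to its decay, $\zeta$ (extended by zero for $t>T$) may be used
in~\eqref{weak} for both $u$ and $v$. Subtracting gives
$\int_Qz(\partial_t\zeta+A\Delta\zeta-c\zeta)\ge0$, whence, by~\eqref{dual},
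\begin{align*}
\int_Qz\theta&\le\int_Qz(A-A_\eta)\Delta\zeta-\int_Qz(c-c_\varepsilon)\zeta\\
&\le\|z\|_\infty\left(C_\varepsilon\int_Q\frac{|A-A_\eta|^2}{A_\eta}\,
\varrho\right)^{1/2}+C_0\varepsilon.
\end{align*}
The last integral is $O(\eta)$ because $A_\eta\ge\eta$. We conclude by letting
first $\eta\to0$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.wp}: well-posedness]
Uniqueness and ordering follow from Lemma~\ref{lem.cp}. For existence, we use the
standard approximation by positive classical solutions. Let $M:=\|u_0\|_\infty$
and pick $u_{0,n}\in C_c^\infty(B(0,n))$ with $0\le u_{0,n}\le M$ and
$u_{0,n}\to u_0$ a.e. Consider
$$
\partial_tu_n=\Delta u_n^m-(|x|^2+1/n)^{\sigma/2}\,(u_n^q-n^{-q})
\quad\text{in } (0,\infty)\times B(0,n),
$$
with $u_n(0)=u_{0,n}+1/n$ and $u_n=1/n$ on the lateral boundary. After modifying
the nonlinearities outside $[1/n,M+1/n]$, this is a uniformly parabolic
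quasilinear problem with smooth coefficients and smooth compatible data, so it has
a classical solution \cite[Chapter~V, Theorem~6.1]{LSU}. The maximum principle
gives $1/n\le u_n\le M+1/n$, so the modification plays no role.

For $\chi\in C_c^\infty(\real^N)$ and $n$ large, multiplication by $\chi^2u_n^m$
yields
$$
\frac1{m+1}\frac{d}{dt}\int\chi^2u_n^{m+1}\,dx
+\frac12\int\chi^2|\nabla u_n^m|^2\,dx\le2\int u_n^{2m}|\nabla\chi|^2\,dx.
$$
Thus, for every ball $B$ and $T>0$, $(u_n^m)$ is bounded in $L^2((0,T),H^1(B))$
and $(\partial_tu_n)$ is bounded in $L^2((0,T),H^{-1}(B))$. The inequality
\begin{equation}\label{holder}
|s_1-s_2|^m\le|s_1^m-s_2^m|, \qquad s_1,s_2\ge0,
\end{equation}
gives $[u_n]^{2m}_{W^{1/(2m),2m}(B)}\le[u_n^m]^2_{H^{1/2}(B)}$ for the Gagliardo
seminorms. Hence $(u_n)$ is bounded in $L^2((0,T),W^{1/(2m),2m}(B))$. Since
$W^{1/(2m),2m}(B)$ is compactly embedded in $L^2(B)$, the Aubin--Lions lemma
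\cite[Corollary~4]{Si87} shows that $(u_n)$ is relatively compact in
$L^2((0,T)\times B)$. A diagonal subsequence therefore converges a.e.\ to a
function $u$ with $0\le u\le M$ and $u^m\in L^2((0,T),H^1_{\rm loc}(\real^N))$ for
all $T>0$. By dominated convergence, $u$ satisfies~\eqref{weak} with equality.
\end{proof}

In particular, by uniqueness, every solution is a weak solution.

\section{Instantaneous shrinking and localization of supports}\label{sec.shr}

\begin{proof}[Proof of Theorem~\ref{th.wp}: shrinking and localization]
Fix $\tau>0$, $M>\|u_0\|_\infty$ and $\psi\in C_c^\infty(B(0,2))$ with
$0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. For $R\ge1$, set
$$
W:=M\phi^{p}, \qquad
\phi(t,x):=\psi\Big(\frac xR\Big)+\Big[1-\psi\Big(\frac xR\Big)\Big]
\Big(1-\frac t\tau\Big)_+, \qquad p:=\frac2{1-q}.
$$
Then $W$ is Lipschitz continuous, $W^m$ is of class $C^2$ in $x$, and $W(0)=M$.
For $|x|<R$ we have $W=M$, so that $\mathcal{L}W\ge0$. For $|x|\ge R$, since
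$0\le\phi\le1$ and $p-2=pq$,
$$
|\partial_tW|+|\Delta W^m|\le C\big(\phi^{p-1}+\phi^{pm-2}\big)\le2C\phi^{pq},
\qquad |x|^\sigma W^q\ge R^\sigma M^q\phi^{pq},
$$
with $C$ independent of $R$. Thus $W$ is a supersolution for $R$ large, and
$u\le W$ by Lemma~\ref{lem.cp}. It remains to note that $W(t)$ is supported in
$B(0,2R)$ for $t\ge\tau$.
\end{proof}

\section{Existence and uniqueness of a self-similar solution}\label{sec.SS}

From now on we assume~\eqref{range}. The exponents~\eqref{SSexp} satisfy
$\alpha+1=m\alpha-2\beta=q\alpha+\sigma\beta$, so that the rescaling
$$
(S_\lambda u)(t,x):=\lambda^\alpha u(\lambda t,\lambda^{-\beta}x), \qquad
\lambda>0,
$$
maps solutions to solutions. Let $w_\lambda$ be the solution with constant initial
condition $\lambda^\alpha$. By Theorem~\ref{th.wp}, $w_\lambda$ is radially
symmetric and non-decreasing with respect to $\lambda$, and
\begin{equation}\label{scal}
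S_\mu w_\lambda=w_{\mu\lambda}, \qquad \lambda,\mu>0.
\end{equation}

\subsection{A universal bound}

\begin{lemma}\label{lem.univ}
There is $T>0$ such that $\|u(T)\|_\infty\le1$ for every solution $u$
to~\eqref{eq1}, \eqref{ic}.
\end{lemma}

\begin{proof}
Recall the Barenblatt solutions to $\partial_tu=\Delta u^m$
\cite[Chapter~4]{Va07}, given for $D>0$ by
$$
\mathcal{B}(t,x)=t^{-N\gamma}\Big(D-\frac{(m-1)\gamma}{2m}\,
\frac{|x|^2}{t^{2\gamma}}\Big)_+^{1/(m-1)}, \qquad \gamma=\frac1{N(m-1)+2}.
$$
They are supersolutions to Eq.~\eqref{eq1} for $t\ge1$. By Theorem~\ref{th.wp},
$w_1(1)$ is bounded and compactly supported, so $w_1(1)\le\mathcal{B}(1)$ for $D$
large. Then $w_1(t)\le\mathcal{B}(t)$ for $t\ge1$, and there is $T>0$ such that
$w_1(T)\le2^{-\alpha}$. By~\eqref{scal},
$w_\lambda(T/\lambda)\le(\lambda/2)^\alpha$ for all $\lambda>0$. Comparing with
$w_\lambda$, we find that, for any solution $u$ and $s\ge0$,
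$$
\|u(s)\|_\infty\le\lambda^\alpha \quad\Longrightarrow\quad
\|u(s+T/\lambda)\|_\infty\le(\lambda/2)^\alpha.
$$
Choose $n\ge1$ with $\|u_0\|_\infty\le2^{n\alpha}$ and apply this implication
successively with $\lambda=2^n,2^{n-1},\dots,2$. It follows that $u\le1$ at the
time $T(2^{-n}+\dots+2^{-1})<T$, and hence also at time $T$.
\end{proof}

\subsection{Existence of a self-similar solution}

\begin{proof}[Proof of Theorem~\ref{th.SS}: existence, (a) and (b)]
\textbf{Step 1. The maximal solution.} Define, as a monotone limit,
$$
U(t):=\lim_{\lambda\to\infty}w_\lambda(t), \qquad t>0.
$$
Every solution lies below some $w_\lambda$, so (b) holds. Letting
$\lambda\to\infty$ in~\eqref{scal} gives $S_\mu U=U$ for all $\mu>0$. The choice
$\mu=1/t$ shows that $U$ has the form~\eqref{SSS}, where $f$ is the profile of the
radially symmetric function $U(1)$. By Lemma~\ref{lem.univ} and comparison,
$w_\lambda(T+1)\le w_1(1)$ for all $\lambda>0$, whence
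$$
U(T+1)\le w_1(1).
$$
Therefore $f$ is bounded and compactly supported. By monotone convergence, $U$
solves Eq.~\eqref{eq1} in the sense of distributions in $(0,\infty)\times\real^N$.

\medskip

\noindent\textbf{Step 2. The profile equation.} In the variable $y=xt^\beta$, with
$\xi=|y|$, this means that
$$
\Delta f^m=\beta\dv(yf)+h \quad\text{in } \mathcal{D}'(\real^N), \qquad
h:=\xi^\sigma f^q-(\alpha+N\beta)f\in L^\infty.
$$
Set
$$
P(\xi):=\xi^{1-N}\int_0^\xi s^{N-1}h(s)\,ds, \qquad
G(\xi):=\int_0^\xi\big(\beta sf(s)+P(s)\big)\,ds.
$$
The locally Lipschitz function $G(|y|)$ also has Laplacian $\beta\dv(yf)+h$. Hence
$f^m-G$ is a radially symmetric harmonic function in $\real^N$, that is, a
constant. Consequently, after modification on a null set, $f^m$ is Lipschitz
continuous and
\begin{equation}\label{flux}
(f^m)'(\xi)=\beta\xi f(\xi)+P(\xi).
\end{equation}
Thus $f$ and $h$ are continuous, $P$ and $f^m$ belong to $C^1([0,\infty))$, and
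$(f^m)'(0)=0$. On the set $\{f>0\}$, the function $f$ is then $C^1$, so $f^m$ is
$C^2$ by~\eqref{flux}, and differentiating~\eqref{flux} gives the differential
equation in~\eqref{ODE}.

\medskip

\noindent\textbf{Step 3. The positivity set.} Let $v(t,x):=(1-Kt-|x|^2)_+$ with
$K:=2Nm+1$. The convexity of $s\mapsto s_+^m$ gives $\Delta v^m\ge-2Nmv^{m-1}$ in
the sense of distributions. Since $v\le1$ and $|x|\le1$ where $v>0$,
$$
\mathcal{L}v\le(-K+2Nm+1)\,\mathbf{1}_{\{v>0\}}=0.
$$
Hence $v\le w_1\le U$. Evaluating at $x=0$ and $t<1/K$, we obtain $a:=f(0)>0$, and
then $f'(0)=0$ by Step~2.

Finally, for $s>0$, $U(s+\cdot)$ is the solution with initial condition $U(s)$, so
(b) implies that $U$ is non-increasing in time. If $f(\xi)=0$, it follows that
$f(\xi t^\beta)=0$ for all $t\ge1$. The set $\{f>0\}$ is thus a bounded interval
$[0,\xi_0)$, and (a) is proved.
\end{proof}

\subsection{Uniqueness of the self-similar profile}

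\begin{lemma}\label{lem.trap}
Let $u$ solve~\eqref{eq1}, \eqref{ic}, where $u_0\ge\delta>0$ a.e.\ in $B(0,r)$.
There is $\tau>0$ such that
\begin{equation}\label{trap}
U(t+\tau)\le u(t)\le U(t), \qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is~(b). If $\tau$ is so large that
$\tau^{-\alpha}\|f\|_\infty\le\delta$ and $\xi_0\tau^{-\beta}\le r$, then
$U(\tau)\le u_0$, and Lemma~\ref{lem.cp} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.SS}: uniqueness and (c)]
Let $g$ and $V$ be as in~(c). Since $V$ is continuous in time with values in
$L^1_{\rm loc}(\real^N)$, the function $V(1+\cdot)$ is the solution with initial
condition $g$, and Lemma~\ref{lem.trap} applies to it. Putting $x=y(t+1)^{-\beta}$
in~\eqref{trap} and multiplying by $(t+1)^\alpha$, we get
$$
\Big(\frac{t+1}{t+\tau}\Big)^{\alpha}
f\Big(|y|\Big(\frac{t+\tau}{t+1}\Big)^{\beta}\Big)\le g(y)\le
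\Big(\frac{t+1}{t}\Big)^{\alpha}
f\Big(|y|\Big(\frac{t}{t+1}\Big)^{\beta}\Big)
$$
for a.e.\ $y\in\real^N$. Letting $t\to\infty$ along the integers gives
$g(y)=f(|y|)$ a.e., which is~(c). Any compactly supported self-similar solution
whose profile solves~\eqref{ODE} with $a>0$ satisfies the assumptions of~(c), and
thus coincides with $U$.
\end{proof}

\section{Large time behavior of solutions}\label{sec.asympt}

\begin{proof}[Proof of Theorem~\ref{th.asympt}]
Set $\xi:=|x|t^\beta$ and $\kappa:=1+\tau/t$, with $\tau$ given by
Lemma~\ref{lem.trap}. By~\eqref{trap},
$$
0\le t^\alpha\big[U(t,x)-u(t,x)\big]\le f(\xi)-\kappa^{-\alpha}f(\kappa^\beta\xi).
$$
The right-hand side vanishes for $\xi\ge\xi_0$. Since $f^m$ is Lipschitz
continuous, $f$ is H\"older continuous with exponent $1/m$ by~\eqref{holder}.
Therefore
$$
t^\alpha\|u(t)-U(t)\|_\infty\le(1-\kappa^{-\alpha})\|f\|_\infty
+C\big[\xi_0(\kappa^\beta-1)\big]^{1/m}=O\big(t^{-1/m}\big)
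$$
as $t\to\infty$, which completes the proof.
\end{proof}

\end{document}
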